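# Approximating a Norm by a Polynomial of Nearly Optimal Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every norm in a $d$-dimensional real vector space is approximated within a factor of $1+\epsilon$ by the $2n$-th root of a sum of squares of degree $2n$, where
$$n=O\left(\frac{d}{\epsilon}\cdot\frac{\ln\ln(1/\epsilon)}{\ln(1/\epsilon)}\right)$$
and the implied constant is absolute. Barvinok's theorem gives $n=O\bigl(\frac d\epsilon\ln\frac1\epsilon\bigr)$. The $\ell^1$ norm shows that our bound is optimal up to the factor $\ln\ln(1/\epsilon)$, simultaneously in $d$ and $\epsilon$.

## 1. Introduction and the Main Results

How large must the degree of a form be for its root to approximate a given norm closely? Barvinok [3] proved that for any norm $\|\cdot\|$ in a $d$-dimensional real vector space there is a sum of squares $p$, homogeneous of degree $2n$, such that
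$$p^{\frac1{2n}}(x)\le\|x\|\le\binom{n+d-1}{n}^{\frac1{2n}}p^{\frac1{2n}}(x).$$
The statement for all $n$, even or odd, is Theorem 2.2 of [4]. In that paper Barvinok and Veomett ask whether the factor can be improved. Li [8] showed that for $n\le d$ its order $\sqrt{d/n}$ is optimal.

Close approximation requires $n=\gamma d$ with $\gamma$ large. In this range the logarithm of Barvinok's factor has order $(\ln\gamma)/\gamma$. Ahmadi, de Klerk and Hall [1] obtained the same order with convex forms.

For *fixed* $d$, Colbrook [6] proved that the factor can be made $1+o(1/n)$. This settled a conjecture of Kroó, known earlier in special cases [5], [10], [12]. His argument uses compactness and gives neither a rate nor the dependence on $d$. We know of no earlier improvement of the order $(\ln\gamma)/\gamma$ that is uniform in $d$.

We show that the logarithm belongs in the denominator. Throughout, $c$ and $C$ denote positive absolute constants, whose values may change.

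**(1.1) Theorem.** *Let $\|\cdot\|$ be a norm in a $d$-dimensional real vector space $V$ and let $n\ge 2d$ be an integer. Put*
$$\gamma=n/d\qquad\text{and}\qquad L=1+\ln\min\{d,\ \log_2\gamma\}.$$
*Then there is a homogeneous polynomial $p:V\to\mathbb R$ of degree $2n$, which is a sum of squares, such that*
$$p^{\frac1{2n}}(x)\le\|x\|\le\exp\Bigl\{\frac{CL}{\gamma\ln\gamma}\Bigr\}\,p^{\frac1{2n}}(x)\qquad\text{for all }x\in V.$$

**(1.2) Theorem.** *Let $d\ge2$, $n\ge2d$ and $\gamma=n/d$. Suppose that a non-negative homogeneous polynomial $p$ of degree $2n$ satisfies*
$$p^{\frac1{2n}}(x)\le\|x\|_1\le\alpha\, p^{\frac1{2n}}(x)\qquad\text{for all }x\in\mathbb R^d.$$
*Then*
$$\alpha\ge\exp\Bigl\{\frac{c}{\gamma\ln\gamma}\Bigr\}.$$

We prove Theorem 1.1 in Sections 2 and 3, and Theorem 1.2 in Section 4.

On the unit sphere, Barvinok's bound allows $p$ to vary by a factor of $(C\gamma)^d$. Theorem 1.1 replaces this by $\bigl(1+o(1)\bigr)^d$ as $\gamma\to\infty$, uniformly in $d$.

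Let $n(d,\epsilon)$ be the least $n$ for which every $d$-dimensional norm can be approximated within a factor of $1+\epsilon$. For all $d\ge2$ and all $\epsilon$ below an absolute constant, the two theorems give
$$\frac{c\,d}{\epsilon\ln(1/\epsilon)}\ \le\ n(d,\epsilon)\ \le\ \frac{C\,d}{\epsilon\ln(1/\epsilon)}\,\min\bigl\{\ln d,\ \ln\ln(1/\epsilon)\bigr\}.$$
(Values $n<2d$ are excluded by applying Theorem 1.2 to a power of $p$.)

We have not been able to decide whether the factor $L$ is necessary. It enters only through Lemma 2.1. If that lemma holds without its logarithmic factor, our proof gives the optimal order for all $d$ and $n\geq 2d$.

The polynomial is built as follows. From a point $v$ we generate a random functional $a$ that nearly norms $v$. The probability densities involved are squared moduli of band-limited functions of $v$. We average $a(x)^{2n}$ against these densities, and then show that the average is extremely close to a sum of squares. The gain of $\ln\gamma$ comes from Lemma 2.2: in the direction of the difference of two nearly norming functionals, a form of degree $n$ can oscillate with frequency of order $n\ln\gamma$.

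Several ingredients have precedents. Sums of localized homogeneous polynomials appear in [10] and [6]. Colbrook [6] also uses the one-sided slack supplied by supporting functionals, and he truncates Taylor series of band-limited functions, damping them by a power of a functional. Shrinking the polar body towards a norming functional is the device of [1]. A logarithmic rate is classical for approximation on the line with weight $e^{-|t|}$, see [7].

## 2. Two Lemmas

We use the unitary Fourier transform on $V=\mathbb R^d$ and call the support of $\widehat\psi$ the *spectrum* of $\psi$. For a centrally symmetric convex body $\Sigma\subset V^*$, we write $\|\cdot\|_\Sigma$ for its Minkowski functional and $\Sigma^\circ\subset V$ for its polar. We put
$$|v|_\Sigma=\max_{\xi\in\Sigma}\xi(v)\qquad\text{for } v\in V.$$

**(2.1) Lemma.** *Let $\Sigma\subset V^*$ be a centrally symmetric convex body and let $0<\delta\le1$. There is a function $\psi$ with spectrum in $\Sigma$ such that $\|\psi\|_2=1$ and*
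$$\int_V e^{-\delta|v|_\Sigma}|\psi(v)|^2\,dv\ \ge\ \exp\bigl\{-C\delta d\,\bigl(1+\ln\min\{d,1/\delta\}\bigr)\bigr\}.$$

We use two known results.

**(A)** (Figiel–Tomczak-Jaegermann and Pisier; Theorems 2.5 and 3.11 of [9].) Suppose that $\Sigma$ has Banach–Mazur distance at most $\rho$ from a ball. Then, in suitable coordinates, a standard Gaussian vector $X$ satisfies $\mathbf E\|X\|_\Sigma\cdot\mathbf E|X|_\Sigma\le Cd(1+\ln\rho)$.

Let $G$ be the square root of the density of $\sigma X$. Then $|\widehat G|^2$ is the density of $X/(2\sigma)$. Hence, for a suitable $\sigma$,
$$\int\|\xi\|_\Sigma\,|\widehat G(\xi)|^2d\xi\le\frac1{32},\qquad\int|v|_\Sigma\,G^2(v)\,dv\le R:=Cd(1+\ln\rho).\tag{2.1.1}$$

**(B)** (Pisier; Corollary 7.16 of [9].) There is an ellipsoid $E$ centered at the origin such that, for every $0<\delta\le1$, the ellipsoid $\delta E$ is covered by at most $e^{C\delta d}$ translates of $\Sigma$, and $\delta E^\circ$ is covered by at most $e^{C\delta d}$ translates of $\Sigma^\circ$.

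The use of (A) to localize a Gaussian together with its Fourier transform follows Banaszczyk [2]. The truncation of $\Sigma$ by ellipsoids below is a device of V. Milman.

*Proof.* The statement is invariant under linear changes of coordinates.

*Case 1: $\delta d\ge1$.* Let
$$\Sigma'=\operatorname{conv}\bigl((\Sigma\cap\delta^{-1}E)\cup\delta E\bigr).$$
Then $\delta E\subset\Sigma'\subset\delta^{-1}E$, so (2.1.1) holds for $\Sigma'$ with $\rho=\delta^{-2}$. Let $P$ be the orthogonal projection onto the functions with spectrum in $\frac12\Sigma'$. Let $Q$ be multiplication by the indicator of $16R(\Sigma')^\circ$. By Markov's inequality, $\|G-PG\|_2\le\frac14$ and $\|G-QG\|_2\le\frac14$. Hence $\|QP\|\ge\frac12$.

We have $\Sigma'\subset\Sigma+\delta E$ and $(\Sigma')^\circ\subset\Sigma^\circ+\delta E^\circ$. By (B), the set $\frac12\Sigma'$ splits into at most $m=e^{C\delta d}$ pieces, each lying in a translate of $\Sigma$. Likewise, $16R(\Sigma')^\circ$ splits into at most $m$ pieces, each lying in a translate of $32R\Sigma^\circ$. Write $P=\sum P_j$ and $Q=\sum Q_i$ accordingly. Then $\|Q_iP_j\|\ge1/(2m^2)$ for some $i,j$.

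After a translation and a multiplication by a character, we obtain a function $\psi$ with spectrum in $\Sigma$ such that $\|\psi\|_2=1$ and
$$\int_{|v|_\Sigma\le32R}|\psi(v)|^2\,dv\ge\frac1{8m^4}.$$
Since $\delta d\ge1$, the claim follows.

*Case 2: $\delta d<1$.* By John's theorem, (2.1.1) holds for $\Sigma$ with $\rho=\sqrt d$. By Jensen's inequality, it suffices to achieve $\int|v|_\Sigma|\psi|^2\le CR$.

Let $S$ be the Fourier multiplier with symbol $\chi(\xi)=\max\{0,1-\|\xi\|_\Sigma\}$. Then $SG$ has spectrum in $\Sigma$, and $\|SG\|_2\ge\frac12$ by (2.1.1). We estimate the tails of $SG$.

For $T\ge1$ let $G_T(v)=T^{-d/2}G(v/T)$, let $M_z$ be multiplication by $G_T(\cdot-z)$, and put
$$S_T=\int_V M_zSM_z\,dz.$$
Comparing kernels, we see that $S_T$ is the multiplier with symbol $\chi*|\widehat{G_T}|^2$. Hence $\|S_T\|\le1$. Since $\chi$ is $1$-Lipschitz for $\|\cdot\|_\Sigma$, we also have $\|S-S_T\|\le1/T$.

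Let $r=RT^{3/2}$ and $\beta^2=\int_{|v|_\Sigma>r}G_T^2$. By the equivalence of Gaussian moments, $\int|v|_\Sigma^4G^2\le CR^4$, so $\beta\le C/T$.

Suppose that $\phi_1$ is supported in $\{|v|_\Sigma\le r\}$ and $\phi_2$ in $\{|v|_\Sigma>3r\}$. Every $z$ is at distance at least $r$ from one of these two sets. By the Cauchy–Schwarz inequality,
$$|\langle S_T\phi_1,\phi_2\rangle|\le\int_V\|M_z\phi_1\|_2\|M_z\phi_2\|_2\,dz\le2\beta\|\phi_1\|_2\|\phi_2\|_2.$$
The part of $G$ outside $\{|v|_\Sigma\le r\}$ has norm at most $\beta$. Therefore
$$\int_{|v|_\Sigma>3RT^{3/2}}|SG|^2\le(T^{-1}+3\beta)^2\le CT^{-2}.$$
Thus the mass of $|SG|^2$ beyond $3Rs$ is at most $Cs^{-4/3}$ for $s\ge1$. Integrating in $s$, we see that $\psi=SG/\|SG\|_2$ is as required. ∎

Next we recall two classical inequalities of Bernstein, see [11]. Let $\mathcal E_\theta$ be the ellipse $\{\cos(\phi+i\theta):\phi\in\mathbb R\}$, where $\theta>0$.

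**(C)** An entire function bounded by $M$ on $\mathcal E_\theta$ is approximated on $[-1,1]$ within $2Me^{-k\theta}/\theta$ by a polynomial of degree at most $k$.

**(D)** A polynomial of degree at most $k$ that is bounded by $1$ on $[-1,1]$ is bounded by $e^{k\theta}$ on $\mathcal E_\theta$.

**(2.2) Lemma.** *There is an absolute constant $C_0$ with the following property. Let $J\ge1$ and $N\ge C_0J4^J$ be integers, and let $\tau$ be real with $|\tau|\le JN/180$. Then there is a complex polynomial $Q_\tau$ of degree at most $N$ such that for real $r$*
$$|Q_\tau(r)|\le2\max\{1,|r|\}^N,$$
*and*
$$|Q_\tau(r)-e^{i\tau r}|\le \exp\{-cN4^{-J}\}\qquad\text{if }\ |r-1|\le\tfrac12\,4^{-J}.$$

*Proof.* We construct one factor for each of $J$ scales. Fix $1\le j\le J$ and put
$$\theta=2^{-j},\qquad b=\cosh\theta,\qquad\mu=N\theta^2/180,\qquad k=\lfloor N\theta/5\rfloor.$$
Then $k\theta\ge18\mu$. Define the entire function
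$$\chi(r)=\sqrt{\frac\mu\pi}\int_{-1}^1\exp\Bigl\{-\mu\Bigl(\frac{r-1}{\theta^2}-s\Bigr)^2\Bigr\}\,ds.$$
On the real line $0\le\chi\le1$, and $\chi(r)\ge1-e^{-\mu/4}$ if $|r-1|\le\theta^2/2$. For $r=1+\theta^2(X+iY)$ with $X,Y$ real,
$$|\chi(r)e^{i\tau r/J}|\le\exp\bigl\{\mu\bigl(Y^2+|Y|-(|X|-1)_+^2\bigr)\bigr\}.$$

On the ellipse $b\,\mathcal E_\theta$, the inequality $\sin^2\phi\le2(1-\cos\phi)$ gives
$$(\operatorname{Im}r)^2\le2\sinh^2\theta\,\bigl(\sinh^2\theta+1-\operatorname{Re}r\bigr).$$
Since $\sinh^2\theta\le1.1\,\theta^2$, it follows that $Y^2\le3(1+|X|)$. Hence on this ellipse
$$Y^2+|Y|-(|X|-1)_+^2\le5(1+|X|)-(|X|-1)_+^2<17.$$

By (C), there is a polynomial $R_j$ of degree at most $k$ that differs from $\chi(r)e^{i\tau r/J}$ by at most $2^{j+1}e^{-\mu}$ on $[-b,b]$. Put $\eta=2^{J+2}\exp\{-N4^{-J}/720\}$. As $b\ge1+\theta^2/2$, we obtain
$$|R_j|\le1+\eta\ \text{ on }[-b,b],\qquad|R_j(r)-e^{i\tau r/J}|\le\eta\ \text{ if }|r-1|\le\tfrac12\,4^{-J}.$$

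Let $Q_\tau=R_1\cdots R_J$, a polynomial of degree at most $N/5$. If $C_0$ is large, then $(1+\eta)^J\le2$ and $2J\eta\le\exp\{-cN4^{-J}\}$. This proves the second assertion, and also the first one for $|r|\le1$.

Now let $|r|=\cosh\vartheta$ with $\vartheta>0$. Only the factors with $2^{-j}<\vartheta$ can exceed $1+\eta$ in absolute value. Their degrees sum to at most $\frac N5\min\{2\vartheta,1\}$. By (D),
$$|Q_\tau(r)|\le2\exp\bigl\{\tfrac25N\min\{\vartheta^2,\vartheta\}\bigr\}\le2\cosh^N\vartheta.$$
The last step holds because $\vartheta^{-2}\ln\cosh\vartheta$ decreases, $\vartheta^{-1}\ln\cosh\vartheta$ increases, and $\ln\cosh1>\frac25$. ∎

## 3. Proof of Theorem 1.1

If $\gamma$ is bounded by an absolute constant, the theorem follows from Barvinok's bound, since $\binom{n+d-1}{n}\le4^{n}$. So we assume that $\gamma$ exceeds a sufficiently large absolute constant. Let $B$ be the unit ball of $\|\cdot\|$, and put
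$$J=\lfloor\tfrac14\log_2\gamma\rfloor,\qquad\delta=\frac1J,\qquad N=\lfloor n/4\rfloor,\qquad\tau=\frac{Jn}{2000},\qquad A=\delta dL.$$
It suffices to find a sum of squares of degree $2n$ whose values on $\partial B$ are positive and differ by a factor of at most $e^{CA}$.

We have $A\ge\delta$ and $\delta n=A\gamma/L$. Hence, for any fixed $C$ and large $\gamma$,
$$e^{-CA}-e^{-\delta n}\ge e^{-(C+1)A}.\tag{3.1}$$

**A random functional.** For $g$ in the interior of $B^\circ$, let
$$M_g=\{f\in B^\circ:\ g-\delta(f-g)\in B^\circ\}.$$
This is a convex body containing $g$ in its interior. Define the centrally symmetric bodies
$$\Sigma=\frac n{2000}B^\circ\qquad\text{and}\qquad\Sigma_g=\tau(M_g-M_g).$$
By Lemma 2.1 and Jensen's inequality, there are functions $\psi$ and $\psi_g$ of unit $L^2$ norm, with spectra in $\Sigma$ and $\Sigma_g$ respectively, such that
$$\int_{\|w\|\le1}e^{-8\delta n\|w\|}|\psi(w)|^2dw\ge e^{-CA},\qquad\int_{|w|_{\Sigma_g}\le\tau}e^{-3n|w|_{\Sigma_g}/\tau}|\psi_g(w)|^2dw\ge e^{-CA}.\tag{3.2}$$
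Indeed, the exponents are absolute multiples of $\delta|w|_{\Sigma}$ and $\delta|w|_{\Sigma_g}$, and restricting the domains of integration is harmless by (3.1). To make $\psi_g$ measurable in $g$, we fix a dense sequence of symmetric polytopes and apply Lemma 2.1 to its first member lying between $\frac12\Sigma_g$ and $\Sigma_g$.

For $z\in V$, let $f_{g,z}$ maximize $f(z)$ over $f\in M_g$. If there are several maximizers, take the one of least Euclidean length. Put
$$a=a_{g,z}=(1-\delta)f_{g,z}+\delta g\ \in\ M_g.$$

Given $v\in V$, we choose successively:

- $y\in V$ with density $|\psi(v-y)|^2$;
- $g\in B^\circ$ with density $\pi_y(g)$ proportional to $e^{ng(y)}$;
- $z\in V$ with density $|\psi_g(v-z)|^2$.

Let $\mathbf E_v$ denote the resulting expectation. Let $\Delta=\|v\|-a(v)\ge0$, and let $U$ be the set of triples $(y,g,z)$ with $\|y\|\le3$ and $|z|_{\Sigma_g}\le5\tau$. We claim that
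$$\mathbf E_v\bigl(\mathbf 1_U\,e^{-3n\Delta}\bigr)\ge e^{-CA}\qquad\text{whenever }\|v\|\le2.\tag{3.3}$$

Choose $f^*\in B^\circ$ with $f^*(v)=\|v\|$. We keep only those $g$ of the form $g=(1-\delta)h+\delta f^*$ with $h$ in the interior of $B^\circ$. For these,
$$g-\delta(f^*-g)=(1-\delta^2)h+\delta^2f^*\in B^\circ,$$
so $f^*\in M_g$. Hence $f^*(z)\le f_{g,z}(z)$, and
$$(f^*-f_{g,z})(v)\le(f^*-f_{g,z})(v-z)\le|v-z|_{\Sigma_g}/\tau.$$
Also $(f^*-g)(v)\le(f^*-h)(v)\le\|y\|-h(y)+2\|v-y\|$. Therefore
$$\Delta\le|v-z|_{\Sigma_g}/\tau+\delta\bigl(\|y\|-h(y)\bigr)+2\delta\|v-y\|.$$

Since $(f^*-h)(y)\ge-2\|v-y\|$, the change of variables from $g$ to $h$ gives
$$\pi_y(g)\,dg\ \ge\ (1-\delta)^de^{-2\delta n\|v-y\|}\,\pi_y(h)\,dh.$$
Next,
$$\int_{B^\circ}e^{-3\delta n(\|y\|-h(y))}\pi_y(h)\,dh\ge(1+3\delta)^{-d}.$$
To see this, restrict the integral to the image of $B^\circ$ under the homothety with ratio $(1+3\delta)^{-1}$ centered at a functional norming $y$.

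Finally, $|v|_{\Sigma_g}\le4\tau$, so the conditions $\|v-y\|\le1$ and $|v-z|_{\Sigma_g}\le\tau$ imply $(y,g,z)\in U$. Integrating in $z$, then $h$, then $y$, and using (3.2), we obtain (3.3).

**A homogeneous function.** Let $\Omega=[1,2]\times U$, with points $\omega=(t,y,g,z)$ and measure $d\omega=t^{-1}\pi_y(g)\,dt\,dy\,dg\,dz$. Define
$$\Phi_\omega(x)=a(x)^n\ \psi\Bigl(\frac{tx}{a(x)}-y\Bigr)\ \psi_g\Bigl(\frac{tx}{a(x)}-z\Bigr),\qquad F(x)=\int_\Omega|\Phi_\omega(x)|^2\,d\omega,$$
where $\Phi_\omega(x)=0$ if $a(x)=0$. Let $\|x\|=1$. The substitution $s=t/a(x)$ gives
$$F(x)=\int_{\mathbb R}\mathbf E_{sx}\Bigl(\mathbf 1_U\,\mathbf 1_{\{1\le a(sx)\le2\}}\,a(x)^{2n}\Bigr)\frac{ds}{|s|}.$$
The expectation vanishes for $|s|<1$, and it never exceeds $\min\{1,2/|s|\}^{2n}$. Hence $F(x)\le2\ln2+1/n$.

Suppose now that $1+\delta\le|s|\le2$ and $v=sx$. If $\Delta\le\delta$, then $1\le a(v)\le2$ and $a(x)^{2n}\ge(1-\Delta)^{2n}\ge e^{-3n\Delta}$. By (3.3), the expectation is at least $e^{-CA}-e^{-3\delta n}$. Using (3.1) and $1/n\le\delta\le A$, we conclude that
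$$e^{-CA}\le\frac{F(x)}{2\ln2}\le e^{A}\qquad\text{for all }x\in\partial B.\tag{3.4}$$

**Passing to polynomials.** Fix $\omega\in\Omega$ and let $x\in\partial B$. Put $m=\max_{f\in M_g}|(f-g)(x)|$. For $f\in M_g$, both functionals $g\pm\delta(f-g)$ lie in $B^\circ$. Hence $|g(x)|\le1-\delta m$, and so $|a(x)|\le1-\delta^2m$. Since $a\in M_g$, we get
$$|a(x)|+\tfrac12\delta^2\,|f(x)-a(x)|\le1\qquad\text{for all }f\in M_g.\tag{3.5}$$

For $\xi\in\Sigma$ and $\zeta=\tau(f_1-f_2)\in\Sigma_g$, where $f_1,f_2\in M_g$, consider
$$\Psi_{\xi,\zeta}(x)=a(x)^n\exp\Bigl\{it\,\frac{\xi(x)+\zeta(x)}{a(x)}\Bigr\},$$
extended by $0$ where $a(x)=0$. Since $4^J\le\sqrt\gamma$ and $N\ge n/5$, Lemma 2.2 applies with the frequencies $\pm t\tau$. Let $T$ be the Taylor polynomial of degree $N-1$ of the exponential function, and put
$$H(x)=a(x)^{n-3N}\cdot\Bigl[a(x)^NT\Bigl(\frac{it\xi(x)}{a(x)}\Bigr)\Bigr]\Bigl[a(x)^NQ_{t\tau}\Bigl(\frac{f_1(x)}{a(x)}\Bigr)\Bigr]\Bigl[a(x)^NQ_{-t\tau}\Bigl(\frac{f_2(x)}{a(x)}\Bigr)\Bigr].$$
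Each bracket is a complex form of degree $N$, so $H$ is a form of degree $n$.

We compare $H$ with $\Psi_{\xi,\zeta}$ on $\partial B$. Both vanish where $a(x)=0$, so let $a(x)\ne0$. The first bracket differs from $a(x)^Ne^{it\xi(x)/a(x)}$ by at most $|t\xi(x)|^N/N!\le e^{-N}$. Together with Lemma 2.2, this shows that all three brackets are bounded by $2$. There are two cases.

- Both ratios $f_j(x)/a(x)$ are within $\frac12 4^{-J}$ of $1$. Then Lemma 2.2 gives $|H-\Psi_{\xi,\zeta}|\le C\exp\{-cN4^{-J}\}$.
- One of the ratios is not. Then (3.5) gives $|a(x)|\le(1+\frac14\delta^24^{-J})^{-1}$, while $|H-\Psi_{\xi,\zeta}|\le9|a(x)|^N$.

Since $\delta^2N4^{-J}\ge d\sqrt\gamma/(5J^2)$, in both cases
$$|H(x)-\Psi_{\xi,\zeta}(x)|\le\eta:=\exp\{-d\gamma^{1/3}\}.$$

By Fourier inversion,
$$\Phi_\omega=(2\pi)^{-d}\int_{\Sigma}\int_{\Sigma_g}\Psi_{\xi,\zeta}\;e^{-i\xi(y)-i\zeta(z)}\,\widehat{\psi}(\xi)\,\widehat{\psi_g}(\zeta)\,d\zeta\,d\xi.$$
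The uniform distance on $\partial B$ to the space of complex forms of degree $n$ is a continuous seminorm. Applying it to this integral and using the Cauchy–Schwarz inequality, we find a form $q_\omega$ of degree $n$ with
$$\max_{\partial B}|q_\omega-\Phi_\omega|<\eta\,(\operatorname{vol}\Sigma\cdot\operatorname{vol}\Sigma_g)^{1/2}.$$
We take the first such form in a fixed dense sequence, so that $q_\omega$ is measurable in $\omega$.

By Santaló's inequality, $\operatorname{vol}K\cdot\operatorname{vol}K^\circ\le(2\pi e/d)^d$ for every centrally symmetric convex body $K$. On $\Omega$ we have $y\in3B$ and $z\in5\tau\Sigma_g^\circ$. Therefore, for $x\in\partial B$,
$$\int_\Omega|q_\omega(x)-\Phi_\omega(x)|^2\,d\omega\le\eta^2(C\gamma)^d(CJ\gamma)^d\le\eta\le\delta^2F(x).$$
The last step uses (3.4) and $A\le d$.

Let $P(x)=\int_\Omega|q_\omega(x)|^2\,d\omega$. By the triangle inequality in $L^2(\Omega)$,
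$$(1-\delta)^2F\le P\le(1+\delta)^2F\qquad\text{on }\partial B.$$
In particular, the integral defining $P$ converges. It is a positive semidefinite quadratic form in the monomials of degree $n$, and hence a sum of squares of real forms. By (3.4), the polynomial $p=P/\max_{\partial B}P$ satisfies
$$p(x)\le\|x\|^{2n}\le e^{CA}p(x)\qquad\text{for all }x\in V.$$
Since $A/n\le CL/(\gamma\ln\gamma)$, the theorem follows. ∎

## 4. Proof of Theorem 1.2

We integrate $p$ against a one-parameter family of product measures. The result is nearly a polynomial of low degree in the parameter, whereas the corresponding integral of $\|x\|_1^{2n}$ grows too fast for that.

Replacing $p$ by a fixed power of itself, we may assume that $\gamma$ exceeds a large absolute constant. Averaging over sign changes, we may assume that $p$ is even in each variable. Let $k=d-1$, and for $t\in\mathbb R^k$ put
$$P(t)=p\Bigl(1,\frac{\pi t}{4n}\Bigr),\qquad u=\frac\pi2\|t\|_1.$$
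Then
$$\alpha^{-2n}\,e^{u-u^2/(4n)}\le P(t)\le\Bigl(1+\frac u{2n}\Bigr)^{2n}\le e^u.\tag{4.1}$$

Let $z=t+it'\in\mathbb C^k$. The polynomial $s\mapsto P(t+st')$ is bounded on $[-1,1]$ by
$$\Bigl(1+\frac{\pi\sqrt2\,\|z\|_1}{4n}\Bigr)^{2n}\le9^{2n}e^{\|z\|_1/4}.$$
Applying (D) at $s=i$ costs a factor of $(1+\sqrt2)^{2n}$, so
$$|P(z)|\le22^{2n}e^{\|z\|_1/4}.\tag{4.2}$$

**A weight on the line.** Let $T=\gamma^2$ and $\lambda=\ln T$. Define
$$w(t)=-\frac1Z\cdot\frac{\Gamma(\frac12+it)\,e^{-i\lambda t}}{(1+i\lambda t)^4},$$
where $Z>0$ is chosen so that $e^{\pi|t|/2}|w(t)|$ is a probability density on $\mathbb R$. Since $|\Gamma(\frac12+it)|^2=\pi/\cosh\pi t$, we have $c/\lambda\le Z\le C/\lambda$, and this density has second moment at most $C$. Also $w(-t)=\overline{w(t)}$ for real $t$.

The function $w$ is holomorphic in the closed lower half-plane. Rotating the ray of integration in Euler's integral by the angle $\pm\frac12$ gives
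$$|\Gamma(b+is)|\le\Gamma(b)\,(\cos\tfrac12)^{-b}e^{-|s|/2}\qquad(b>0,\ s\in\mathbb R).$$
Hence, in the integral of $w$ against any polynomial, we may move the contour to $\mathbb R-iT$. Since $\Gamma(T+\frac12)\le CT^Te^{-T}$ and $\cos\frac12>e^{-0.14}$, for large $T$ we have
$$\int_{\mathbb R}|w(s-iT)|\,e^{|s-iT|/4}\,ds\le C\lambda e^{-0.61T}\le e^{-T/2}.\tag{4.3}$$

We claim that the real number $\beta=\int_{\mathbb R}e^{\pi|t|/2}w(t)\,dt$ satisfies
$$c/\lambda\le\beta\le1.\tag{4.4}$$
The upper bound follows from the choice of $Z$. For the lower bound, substitute $t=r/\lambda$. By dominated convergence, as $\lambda\to\infty$,
$$Z\lambda^2\int_{\mathbb R}\bigl(e^{\pi|t|/2}-1\bigr)w(t)\,dt\ \longrightarrow\ -\frac{\pi^{3/2}}2\int_{\mathbb R}\frac{|r|e^{-ir}}{(1+ir)^4}\,dr=\pi^{3/2}\int_0^\infty\frac{se^{-s}}{(1+s)^4}\,ds>0.$$
The equality is obtained by rotating both half-lines to the negative imaginary axis. Since $|\int w|\le e^{-T/2}$ by (4.3), this proves (4.4).

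**The product measures.** Consider the polynomial
$$\Phi(s)=\int_{\mathbb R^k}P(t)\prod_{j=1}^k\bigl(|w(t_j)|+s\,w(t_j)\bigr)\,dt=\sum_{j=0}^k\Phi_js^j.$$
As $P$ is even in each variable, we may replace $s\,w(t_j)$ by $s\operatorname{Re}w(t_j)$. The factors are then non-negative for $-1\le s\le1$. By (4.1),
$$0\le\Phi(s)\le(1+s\beta)^k\le1\qquad\text{for }-1\le s\le0.\tag{4.5}$$

The probability density $e^{\pi|t|/2}(|w|+\operatorname{Re}w)/(1+\beta)$ has second moment at most $C$. Under its $k$-fold product, the mean of $u^2$ is therefore at most $Ck^2$. By (4.1) and Jensen's inequality,
$$\Phi(1)\ge\alpha^{-2n}(1+\beta)^ke^{-Ck^2/n}.\tag{4.6}$$

The coefficient $\Phi_j$ is a sum of $\binom kj$ integrals, each containing $j$ factors $w$ and $k-j$ factors $|w|$. We move the contour to $\mathbb R-iT$ in each of the $j$ variables carrying a factor $w$. By (4.2) and (4.3),
$$|\Phi_j|\le\binom kj\,22^{2n}e^{-jT/2}.$$
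For $m=\lfloor20n/T\rfloor$, it follows that
$$\sum_{j>m}|\Phi_j|\le2^k\,22^{2n}e^{-10n}\le e^{-n}.$$
By (4.5), the polynomial $\sum_{j\le m}\Phi_js^j$ is bounded by $1+e^{-n}$ on $[-1,0]$. Applying (D) on that interval, we obtain
$$\Phi(1)\le(3+\sqrt8)^m(1+2e^{-n}).$$

Comparing this with (4.6) and using (4.4), we conclude that
$$2n\ln\alpha\ \ge\ k\ln(1+\beta)-\frac{Ck^2}n-\frac{40n}T-2e^{-n}\ \ge\ \frac{cd}{\ln\gamma}-\frac{Cd}\gamma.$$
For large $\gamma$ this gives $\ln\alpha\ge c/(\gamma\ln\gamma)$. ∎
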